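# A short proof that there are finitely many k-vertex-critical (P₅, bull)-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li and Xia proved that there are finitely many 5-vertex-critical ($P_5$, bull)-free graphs, and Belavadi and Hoàng extended this to every chromatic number. We give a short, self-contained proof for every chromatic number. It uses no perfect graph theory and no case analysis around a cycle or path. We also determine the largest order of a $k$-vertex-critical ($P_5$, bull)-free graph for every $k$. For $k=5$ it is 13.

## 1. Introduction

Graphs are finite and simple. A graph $G$ is *$k$-vertex-critical* if $\chi(G)=k$ and $\chi(G-v)<k$ for every vertex $v$. The *bull* is a triangle with two disjoint pendant edges, and $P_5$ is the path on five vertices. A graph is *($P_5$, bull)-free* if it contains neither as an induced subgraph.

**Theorem 1.** *For every $k\ge1$, there are finitely many $k$-vertex-critical ($P_5$, bull)-free graphs.*

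### Previous work

For each $k\ge5$ there are infinitely many $k$-vertex-critical $P_5$-free graphs [7]. Huang, Li and Xia [8] proved Theorem 1 for $k=5$. Their proof takes 25 claims about the structure around an induced $C_5$. It uses the Strong Perfect Graph Theorem and the classifications of the 4-vertex-critical $P_5$-free graphs and the 5-vertex-critical $(P_5,C_5)$-free graphs. Ju, Jooken, Goedgebeur and Huang [9] extended the case $k=5$ to ($P_6$, bull)-free graphs.

Belavadi and Hoàng [1] proved Theorem 1 for all $k$. They reduce it to a question about prime graphs (defined below), and give two ways to settle that question.

* They prove that a prime ($P_5$, bull)-free graph is bipartite or has no stable set of size three. The proof analyses holes and dominoes in the complement, applies a theorem of Hoàng and Khouzam [6], and then analyses the structure around a simplicial vertex.
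* They note that one can instead combine two earlier theorems. One is the perfection of $(P_5,\overline{P_5},C_5)$-free graphs [3]. The other is a structure theorem of Karthick, Maffray and Pastor [10]. Its proof, as given in [11], studies a maximal blow-up of $P_5$ or $C_5$ in the complement and finds a forbidden subgraph in more than a dozen separate cases.

### What is new

The main contribution is a simpler proof of Theorem 1, given in full in Sections 2 and 3. It relies on no cited result. One short argument, Lemma 3, replaces all the structure theory above, and the two forbidden subgraphs appear in just one observation. The statement of Lemma 3 could be deduced from [1]; what is new is its direct proof. A few more lines recover the structure theorem of [1] as well.

The method also gives the exact extremal order, which appears to be new. Define
$$f(1)=1,\qquad f(2)=2,\qquad f(k)=2f(k-2)+3\quad(k\ge3).$$
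Thus $f(k)=2^{(k+3)/2}-3$ for odd $k$, and $f(k)=5\cdot2^{(k-2)/2}-3$ for even $k$.

**Theorem 2.** *The largest number of vertices in a $k$-vertex-critical ($P_5$, bull)-free graph is exactly $f(k)$. In particular, for $k=5$ it is 13.*

Theorem 2 is proved in Section 4 and is not needed for Theorem 1.

Several ingredients are known, and we prove them again where they are used. Prime quotients go back to Gallai [5]. Their use in an induction on critical graphs, as in Section 3, is standard; see [1, 4, 7]. A special case of Step 1 below is Claim 16 of [8]. The extremal choice in Step 3 is familiar from proofs of Dirac's theorem on simplicial vertices; compare [2].

### Notation

A set $X$ is *complete* to a disjoint set $Y$ if all edges between them are present, and *anticomplete* to $Y$ if none is. We write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$. We write $\chi(X)$ for $\chi(G[X])$, and call $X$ *connected* if $G[X]$ is connected. A *stable triple* is a set of three pairwise nonadjacent vertices. A *leaf* is a vertex of degree one.

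A *module* is a nonempty set $M$ of vertices such that every vertex outside $M$ is complete or anticomplete to $M$. A graph is *prime* if its only modules are the singletons and the whole vertex set.

## 2. The key lemma

**Lemma 3.** *Every prime ($P_5$, bull)-free graph with a stable triple has a leaf.*

*Proof.* Let $G=(V,E)$ be such a graph.

**Step 1.** *If a vertex $v$ is anticomplete to an induced path $xyz$, then $x$ and $z$ have the same neighbours in $N(v)$.*

Suppose that $s\in N(v)$ is adjacent to $x$ but not to $z$. Then $\{v,s,x,y,z\}$ induces a bull if $s$ is adjacent to $y$, and a $P_5$ otherwise.

**Step 2.** *If $v$ lies in a stable triple, then there is an induced path $vsx$ and a vertex $y$ anticomplete to it.*

The set $W=V\setminus(N(v)\cup\{v\})$ is not a clique, so the complement of $G[W]$ has a component $Z$ with at least two vertices. Since $Z$ is not a module of $G$, some $s\notin Z$ has both a neighbour and a non-neighbour in $Z$. Now $v$ is anticomplete to $Z$ and $W\setminus Z$ is complete to $Z$, so $s\in N(v)$. As $Z$ is connected in the complement, there are nonadjacent $x,y\in Z$ such that $s$ is adjacent to $x$ but not to $y$.

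**Step 3.** *Choosing the leaf.*

Let $B$ be a maximal connected set such that $B$ is not a clique and some vertex outside $B$ is anticomplete to $B$. The path from Step 2 shows that such sets exist. Put
$$S=N(B),\qquad A=V\setminus(B\cup S).$$
Every $s\in S$ is complete to $A$, since otherwise $B\cup\{s\}$ would contradict maximality. So $A$ is a module, and hence a single vertex $a$. Thus $V=\{a\}\cup S\cup B$ and $N(a)=S$. We will show that $|S|=1$.

Define the *type* of a vertex of $B$ to be its set of neighbours in $S$. Step 1, applied to $a$, gives:

$$\text{the ends of every induced three-vertex path in }B\text{ have the same type.}\tag{$*$}$$

So along any induced path in $B$, the types repeat with period two.

Since $B$ is not a clique, $a$ lies in a stable triple. By Step 2 there are nonadjacent $x,y\in B$ such that some vertex of $S$ is adjacent to $x$ but not to $y$. Let $P$ be a shortest path from $x$ to $y$ in $B$, and let $p$ be its second vertex. The types of $x$ and $y$ differ, so they alternate along $P$, and $P$ has odd length at least three. In particular, $p$ has the type of $y$, and is distinct from and nonadjacent to $y$.

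**Step 4.** *Every vertex of $B$ has the type of $x$ or the type of $y$.*

Suppose that $z\in B$ has a third type. Then so does the second vertex $w$ of a shortest path from $x$ to $z$ in $B$. If $w$ is adjacent to a vertex $u\ne y$ of $P$, then it is adjacent to the next vertex $u'$, since otherwise $wuu'$ violates $(*)$. As $w$ is adjacent to $x$, it is therefore adjacent to $y$. But then $xwy$ violates $(*)$.

**Step 5.** *The vertex $a$ is a leaf.*

Let $T\subseteq S$ be the type of $y$, and let $R=S\setminus T$. By the choice of $x$ and $y$, the set $R$ is nonempty.

Take any $r\in R$. It has a neighbour in $B$, and by Step 4 this neighbour has the type of $x$. So $r$ is adjacent to $x$, and $arxp$ is an induced path anticomplete to $y$. Apply Step 1 to the vertex $y$ and the two paths $arx$ and $rxp$. Since $T\subseteq N(y)$ is complete to $a$ and $p$, it is also complete to $x$ and $r$.

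So $T$ is complete to $R\cup\{a,x,y\}$, and hence, by Step 4, to all of $V\setminus T$. Thus $V\setminus T$ is a module with more than one vertex, which forces $T=\emptyset$. Now $R=S$, so the two types are $S$ and $\emptyset$. Hence $S$ is a module, and $|S|=1$. ∎

**Remark.** The structure theorem of [1] follows quickly, although we do not need it. Let $X$ and $Y$ be the sets of vertices of types $S$ and $\emptyset$. By $(*)$, no vertex of either set is adjacent to exactly one end of an edge inside the other. So every component of $G[X]$ or $G[Y]$ is a module of $G$, and hence a single vertex. Therefore $G$ is bipartite, with sides $X\cup\{a\}$ and $Y\cup S$.

## 3. Proof of Theorem 1

All colourings are proper. A colour used on a module $M$ cannot appear on $N(M)$. This gives the following rule.

> **Recolouring rule.** If a partial colouring uses at least $\chi(M)$ colours on a module $M$, then all of $M$ can be coloured afresh with exactly $\chi(M)$ of those colours, changing nothing outside $M$.

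Let $G$ be a $k$-vertex-critical ($P_5$, bull)-free graph with $k\ge2$. Partition $V(G)$ into modules $M_1,\dots,M_m$ with $m\ge2$ as small as possible. Such partitions exist, since singletons are modules. Put $k_i=\chi(M_i)$.

Any two parts are complete or anticomplete to each other. Let $Q$ be the subgraph induced by one vertex from each part. Then $Q$ is ($P_5$, bull)-free. It is also prime: given a module of $Q$ with more than one and fewer than $m$ vertices, we could merge the corresponding parts and reduce $m$.

**(a)** *Each $G[M_i]$ is $k_i$-vertex-critical, and $k_i<k$.*

We have $k_i<k$ because $M_i\ne V(G)$. If $\chi(M_i\setminus\{v\})=k_i$ for some $v\in M_i$, then the recolouring rule turns a $(k-1)$-colouring of $G-v$ into one of $G$. This is impossible.

**(b)** *If $m\ge3$, then $Q$ has no leaf.*

Suppose that $N(M_1)=M_2$, say. Since $M_1\cup M_2\ne V(G)$, we have
$$k_1+k_2=\chi(M_1\cup M_2)\le k-1.$$
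Colour $G-M_1$ with $k-1$ colours. By the recolouring rule, we may assume that only $k_2$ of them appear on $M_2$. At least $k_1$ colours remain for $M_1$, so $G$ is $(k-1)$-colourable, a contradiction.

**(c)** *We have $m\le k_1+\dots+k_m\le 2k-1$.*

By (b) and Lemma 3, $Q$ has no stable triple. So every stable set of $G$ meets at most two parts. Pick a vertex $v$, colour $G-v$ with $k-1$ colours, and give $v$ a new colour. The new colour appears on one part, and every other colour on at most two. Since at least $k_i$ colours appear on $M_i$, we get $\sum_i k_i\le2(k-1)+1$.

By (a) and (c), $G$ has at most $2k-1$ parts, each inducing a vertex-critical ($P_5$, bull)-free graph of smaller chromatic number. The only 1-vertex-critical graph is $K_1$, so induction on $k$ gives
$$|V(G)|\le(2k-1)(2k-3)\cdots3\cdot1.$$
This proves Theorem 1. ∎

## 4. The exact bound: proof of Theorem 2

### Upper bound

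Put $c_1=1$ and $c_j=(f(j)-1)/(j-1)$ for $j\ge2$. This sequence is nondecreasing. Indeed, it begins $1,1,2,2,3$. For $j\ge5$, the ratio $(f(j+1)+3)/(f(j)+3)$ is $5/4$ or $8/5$, so
$$\frac{f(j+1)-1}{f(j)-1}\ge\frac54\ge\frac{j}{j-1}.$$
Consequently,
$$f(i)\le1+c_j(i-1)\quad\text{for }1\le i\le j,\text{ with equality when }i=j.\tag{1}$$

We prove $|V(G)|\le f(k)$ by induction on $k$. The case $k=1$ is clear, so let $k\ge2$ and keep the notation of Section 3. By (a) and induction, $|V(G)|\le\sum_i f(k_i)$. A vertex-critical graph is connected, so $Q$ is connected.

If $m=2$, the two parts are complete to each other and $k_1+k_2=k$. By (1),
$$|V(G)|\le2+c_k(k-2)\le1+c_k(k-1)=f(k).$$

Now let $m\ge3$. By (b), $Q$ has minimum degree at least two. If $m\le4$, then $\overline Q$ has maximum degree at most one, so $\overline Q$, and hence $Q$, has a module of size two. As $Q$ is prime, it follows that $m\ge5$.

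Each part $M_i$ is complete to some other part $M_j$, and $M_i\cup M_j\ne V(G)$. So $k_i+k_j\le k-1$, which gives $1\le k_i\le k-2$. Put $c=c_{k-2}\ge1$. By (1) and (c),
$$
\begin{aligned}
|V(G)|&\le m+c(2k-1-m)\\
&\le5+c(2k-6)\\
&=2\bigl(1+c(k-3)\bigr)+3\\
&=2f(k-2)+3=f(k).
\end{aligned}
$$

### Construction

Let $G_1=K_1$ and $G_2=K_2$. For $k\ge3$, build $G_k$ from five parts in the cyclic order
$$A,\ \{u\},\ B,\ \{v\},\ \{w\},$$
where $A$ and $B$ induce copies of $G_{k-2}$. Consecutive parts are complete to each other, and the other pairs are anticomplete. Then $G_k$ has $f(k)$ vertices. We check by induction that it is ($P_5$, bull)-free and $k$-vertex-critical.

Both $P_5$ and the bull are prime, and the five parts are modules. So an induced copy of either graph lies inside one part or has one vertex in each part. The first is excluded by induction. In the second case the five vertices induce $C_5$. Hence $G_k$ is ($P_5$, bull)-free.

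The chromatic numbers of the five parts sum to $2k-1$, and each colour appears on at most two parts. So $\chi(G_k)\ge k$.

It remains to colour $G_k-z$ with $k-1$ colours for every vertex $z$; this also shows that $\chi(G_k)\le k$. By symmetry we may assume $z\in A\cup\{u,w\}$. Colour $B$ with $1,\dots,k-2$ and give $v$ colour $k-1$. Then finish as follows.

* If $z=w$, colour $A$ with $1,\dots,k-2$ and give $u$ colour $k-1$.
* If $z=u$, colour $A$ with $2,\dots,k-1$ and give $w$ colour $1$.
* If $z\in A$, colour $A\setminus\{z\}$ with $1,\dots,k-3$, give $w$ colour $k-2$, and give $u$ colour $k-1$.

So $G_k$ is $k$-vertex-critical, and Theorem 2 follows. ∎
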